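\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{The exact reverse Littlewood--Offord bound for the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1945, Erd\H{o}s asked how many signed sums of $n$ unit vectors in the plane must lie in the closed unit disc. For even $n$ there may be none. We show that for odd $n$, any unit vectors $v_1,\ldots,v_n\in\RR^2$ and independent Rademacher random variables $\eps_1,\ldots,\eps_n$ satisfy
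\[\Pr\left[\|\eps_1v_1+\cdots+\eps_nv_n\|_2\le 1\right]\ge 2^{-(n+3)/2},\]
and that equality is attained for every odd $n\ge5$. The minimum was previously known to lie between $\frac14(0.525)^n$ and $2^{-(n-1)/2}$. The same inequality holds for every norm on the plane, and it is attained for all odd $n\ge 5$ precisely when the unit ball is not a polygon.
\end{abstract}

\maketitle

\section{Introduction}
Littlewood--Offord theory studies the distribution of the random signed sum
\[\sigma_V=\eps_1v_1+\cdots+\eps_nv_n\]
of a sequence of vectors $V=(v_1,\ldots,v_n)$, where the $\eps_i$ are independent and uniform on $\{-1,+1\}$. The classical results of Littlewood and Offord~\cite{LO} and Erd\H{o}s~\cite{E} bound from above the probability that $\sigma_V$ lies in a small ball. `Reverse' problems ask for lower bounds when the ball is centred at the origin.

The first such problem appears in~\cite{E}, where Erd\H{o}s conjectured that $\Pr[\|\sigma_V\|_2\le1]=\Omega(1/n)$ for any $n$ unit vectors in the plane. For even $n$ this probability can vanish (see~\cite{Beck,CC}): an odd number of copies of each of $(1,0)$ and $(0,1)$ forces $\|\sigma_V\|_2\ge\sqrt2$. Beck~\cite{Beck} proved that the conjecture becomes true when the radius is enlarged to $\sqrt2$. He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro~\cite{HJNS} found an elementary proof of this by pairing up nearby vectors, and conjectured that radius $1$ suffices when $n$ is odd.

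For odd $n$, no radius below $1$ can work, as one sees by taking all the vectors equal. Hollom, Portier and Souza~\cite{HPS} showed that every radius $1+\delta>1$ does work, with probability $\Omega_\delta(1/n)$. This leaves the radius in Erd\H{o}s' original question. There, a theorem of Swanepoel~\cite{Swa}, reproved by B\'ar\'any, Ginzburg and Grinberg~\cite{BGG}, says that some signed sum has norm at most $1$, and does so for every norm on the plane. For the Euclidean norm, Hollom, Portier and Souza proved that the probability is at least $\frac14(0.525)^n$, and they disproved the conjecture of~\cite{HJNS} with examples where it is $O(n^{-3/2})$. A construction of Sorkin, which appears in work of Hollom and Sorkin~\cite{HS}, lowers it to $2^{-(n-1)/2}$. Determining the order of magnitude of the minimum was posed as an open problem in~\cite{HPS}, and even its exponential rate was unknown. Our main result gives the exact value.

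\begin{thm}\label{thm:main}
If $n$ is odd and $v_1,\ldots,v_n\in\RR^2$ are Euclidean unit vectors, then
\[\Pr\left[\|\eps_1v_1+\cdots+\eps_nv_n\|_2\le1\right]\ge 2^{-(n+3)/2}.\]
For every odd $n\ge5$, there are unit vectors for which equality holds.
\end{thm}

In other words, at least $2^{(n-3)/2}$ of the $2^n$ signed sums lie in the unit disc. For $n=1$ and $n=3$ the least number is $2$, since such sums come in opposite pairs and the vertices of an equilateral triangle give just one pair.

Our proof uses only convexity, so it also yields a sharp counting version of Swanepoel's theorem. The following statement contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:norms}
Let $\|\cdot\|$ be a norm on $\RR^2$ with closed unit ball $B$, and let $n$ be odd.
\begin{enumerate}
\item[(a)] Every sequence $V$ of $n$ unit vectors satisfies $\Pr[\sigma_V\in B]\ge2^{-(n+3)/2}$.
\item[(b)] If $B$ is not a polygon and $n\ge5$, then equality holds in \textup{(a)} for some $V$.
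\item[(c)] If $B$ is a polygon with $2q$ sides, then every sequence $V$ of $n$ unit vectors satisfies $\Pr[\sigma_V\in B]\ge2^{-q-1}n^{-3q/2}$.
\end{enumerate}
\end{thm}

Following~\cite{HJNS,HPS}, we pair up vectors that are consecutive around the unit circle, which leaves one vector over. There are $2^{(n+1)/2}$ signings in which the two vectors of each pair receive opposite signs, and we show that a quarter of these land in $B$ if the leftover vector is chosen correctly. The new ingredients are the rule for making this choice, and a reduction of the count to the intersection--union theorem of extremal set theory. The extremal examples are perturbations of Sorkin's.

The counting argument is in Section~\ref{sec:corr}. In Section~\ref{sec:proof} we construct the pairing and prove Theorem~\ref{thm:norms}. Section~\ref{sec:conc} contains some open problems.

\section{The correlation argument}\label{sec:corr}
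From now on, $\|\cdot\|$ is an arbitrary norm on $\RR^2$, $B$ is its closed unit ball, and unit vectors are taken with respect to this norm. We write $[k]=\{1,\ldots,k\}$, and $\det(x,y)$ for the determinant of the matrix with columns $x,y\in\RR^2$.

Think of $v$ as the leftover vector and of $d_1,\ldots,d_k$ as the differences within the pairs. Since $v$ lies on the boundary of $B$, we need control of the directions of the $d_j$ as well as their lengths. The following condition provides both.

\begin{definition}
A unit vector $v$ \emph{absorbs} a sequence $(d_1,\ldots,d_k)$ of vectors in $\RR^2$ if
\[v+2\sum_{j\in J}d_j\in B\qquad\text{for every }J\sub[k].\]
\end{definition}

If $v$ absorbs a sequence, then it absorbs all of its subsequences. The aim of this section is the following estimate.

\begin{prop}\label{prop:quarter}
If a unit vector $v$ absorbs $(d_1,\ldots,d_k)$, where $k\ge0$, then
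\[\Pr\left[\eps_0v+\eps_1d_1+\cdots+\eps_kd_k\in B\right]\ge\frac14.\]
\end{prop}

The proof needs two lemmas. The first is the intersection--union theorem, due among others to Seymour~\cite{Sey} and to Daykin and Lov\'asz~\cite{DL}. We recall its standard proof.

\begin{lemma}\label{lem:IU}
Let $\mathcal F$ be a family of subsets of $[k]$ such that $I\cap J\ne\emptyset$ and $I\cup J\ne[k]$ for all $I,J\in\mathcal F$, not necessarily distinct. Then $|\mathcal F|\le2^{k-2}$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ consist of the subsets of $[k]$ containing a member of $\mathcal F$, and let $\mathcal D$ consist of those contained in a member of $\mathcal F$. Neither family contains both a set and its complement, so each has size at most $2^{k-1}$. The Harris--Kleitman inequality~\cite{Har,Kle} states that $|\mathcal U\cap\mathcal D|\le2^{-k}|\mathcal U||\mathcal D|$ whenever $\mathcal U$ is closed upwards and $\mathcal D$ is closed downwards. As $\mathcal F\sub\mathcal U\cap\mathcal D$, the lemma follows.
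\end{proof}

The second lemma is the geometric fact that lets us apply the first.

\begin{lemma}\label{lem:side}
Let $v,x,y\in B$ be such that $\det(v,x)$ and $\det(v,y)$ are both positive or both negative. If $v+x+y\in B$, then $v+x\in B$ or $v+y\in B$.
\end{lemma}
\begin{proof}
Set $\lambda=\det(v,x)/\det(v,x+y)\in(0,1)$. Then $x-\lambda(x+y)$ is a multiple of $v$, so for some real $\mu$ we have
\[x=\lambda(x+y)-\mu v\qquad\text{and}\qquad y=(1-\lambda)(x+y)+\mu v.\]
Exchanging $x$ and $y$ if necessary, we may assume that $\mu\ge0$. By convexity,
\[x+(1+\mu)v=\lambda(v+x+y)+(1-\lambda)v\in B.\]
The point $x+v$ lies on the segment from $x$ to $x+(1+\mu)v$, so it belongs to $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quarter}]
For $J\sub[k]$, write $J^c=[k]\setminus J$, $d_J=\sum_{j\in J}d_j$ and $w_J=d_J-d_{J^c}$. The $w_J$ are the $2^k$ signed sums of $d_1,\ldots,d_k$, and $w_{J^c}=-w_J$. Since $B$ is convex and symmetric,
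\[w_J=\tfrac12(v+2d_J)-\tfrac12(v+2d_{J^c})\in B.\]
Call $J$ \emph{bad} if neither $v+w_J$ nor $v-w_J$ lies in $B$. If $J$ is not bad, then $\eps_0v+w_J\in B$ for at least one value of $\eps_0$. It is therefore enough to show that at most $2^{k-1}$ sets are bad.

If $\det(v,w_J)=0$, then $w_J=tv$ with $|t|\le1$, and $J$ is not bad. Hence the bad sets are exactly the members of
\[\mathcal F=\{J\sub[k]: J\text{ is bad and }\det(v,w_J)>0\}\]
and their complements. Let $I,J\in\mathcal F$. If $I\cup J=[k]$, then
\[v+w_I+w_J=v+2d_{I\cap J}\in B,\]
and Lemma~\ref{lem:side} puts $v+w_I$ or $v+w_J$ in $B$. If $I\cap J=\emptyset$, then
\[v-w_I-w_J=v+2d_{(I\cup J)^c}\in B,\]
and Lemma~\ref{lem:side} puts $v-w_I$ or $v-w_J$ in $B$. Both are impossible, since $I$ and $J$ are bad. Lemma~\ref{lem:IU} now gives $|\mathcal F|\le2^{k-2}$, as required.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
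To use Proposition~\ref{prop:quarter}, we must find a pairing whose differences are absorbed by the leftover vector. Such a pairing always exists.

\begin{prop}\label{prop:root}
Any $n=2k+1$ unit vectors can be listed, after negating some of them, as $v_0,v_1,\ldots,v_{2k}$ in such a way that $v_0$ absorbs $(v_2-v_1,v_4-v_3,\ldots,v_{2k}-v_{2k-1})$.
\end{prop}

As in the proofs of Swanepoel's theorem~\cite{Swa,BGG}, we consider the polygon spanned by the vectors and their negatives, and add up its edges with alternating signs. The partial sums form a periodic path, and the leftover vector will correspond to a point of this path that is extreme in the direction transverse to the period.

\begin{proof}
The case $n=1$ is trivial, so let $n\ge3$. We may assume that the norm is strictly convex, that no two of the vectors are parallel, and that none of their signed sums is zero. Indeed, the norm $\|\cdot\|+t\|\cdot\|_2$ is strictly convex for $t>0$, and we can choose unit vectors for it that have the other two properties and converge to the given vectors as $t\to0$. There are finitely many ways to order and negate the vectors, so one of them works along a sequence $t\to0$, and the conclusion passes to the limit.

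The vectors and their negatives are now the vertices of a centrally symmetric convex $2n$-gon $P\sub B$. Label the vertices anticlockwise as $(v_i)_{i\in\ZZ}$, with $v_{i+n}=-v_i$, and let $e_i=v_{i+1}-v_i$. Then $e_{i+n}=-e_i$ and
\begin{equation}\label{eq:turn}
\det(e_i,e_j)>0\qquad\text{whenever }i<j<i+n.
\end{equation}
Define $(g_i)_{i\in\ZZ}$ by $g_0=0$ and $g_{i+1}-g_i=(-1)^ie_i$. Because $n$ is odd, these increments have period $n$. Thus $g_{i+n}=g_i+T$ for all $i$, where
\[T=\sum_{i=0}^{n-1}(-1)^ie_i=-2\sum_{i=0}^{n-1}(-1)^iv_i\ne0.\]
The sequence $\det(g_i,T)$ has the odd period $n$, so it attains its minimum at an even index. Shifting the labels by an even number translates the path $(g_i)$ and leaves $T$ unchanged. We may therefore assume that the minimum is attained at $0$, that is,
\begin{equation}\label{eq:root}
\det(g_i,T)\ge0\qquad\text{for all }i\in\ZZ.
\end{equation}
We shall show that $v_0,\ldots,v_{n-1}$ is then the required list. For $0\le j\le n-1$, set
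\[a_j=\det(g_j,e_j),\qquad b_j=\det(e_j,T-g_j),\qquad c_j=\det(e_j,T),\]
so that $b_j=a_j+c_j$.

\begin{claim}\label{cl:ab}
We have $a_j\ge0$ and $b_j\ge0$ for all $0\le j\le n-1$.
\end{claim}
\begin{proof}
Since $g_0=0$ and $g_{n-1}=T-e_{n-1}$, we have $a_0=b_{n-1}=0$. Applying~\eqref{eq:root} to $g_1=e_0$ and to $g_{n-1}$ gives $c_0\ge0\ge c_{n-1}$. As $\det(e_0,e_{n-1})>0$, this says that the nonzero vector $T$ lies in the convex cone spanned by $e_0$ and $e_{n-1}$. By~\eqref{eq:turn}, the directions of $e_0,\ldots,e_{n-1}$ move strictly anticlockwise across this cone. Consequently, for $1\le j\le n-1$,
\begin{equation}\label{eq:signs}
c_j\ge0\ \Longrightarrow\ c_{j-1}>0,\qquad\text{or equivalently}\qquad c_{j-1}\le0\ \Longrightarrow\ c_j<0.
\end{equation}

Any vectors $x,y,g,T\in\RR^2$ satisfy the Pl\"ucker identity
\[\det(x,T)\det(g,y)-\det(y,T)\det(g,x)=\det(x,y)\det(g,T).\]
We take $x=e_{j-1}$, $y=e_j$ and $g=g_j$, and note that $\det(g_j,e_{j-1})=a_{j-1}$ because $g_j=g_{j-1}\pm e_{j-1}$. Together with~\eqref{eq:turn} and~\eqref{eq:root}, this gives
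\begin{equation}\label{eq:rec}
c_{j-1}b_j-c_jb_{j-1}=c_{j-1}a_j-c_ja_{j-1}=\det(e_{j-1},e_j)\det(g_j,T)\ge0.
\end{equation}

We first show by induction on $j$ that $a_j\ge0$ whenever $c_j\ge0$. This holds for $j=0$. If $j\ge1$ and $c_j\ge0$, then $c_{j-1}>0$ by~\eqref{eq:signs}, so $a_{j-1}\ge0$. Then~\eqref{eq:rec} gives $c_{j-1}a_j\ge c_ja_{j-1}\ge0$, and hence $a_j\ge0$. For these indices we also have $b_j=a_j+c_j\ge0$.

We next show by downward induction that $b_j\ge0$ whenever $c_j\le0$. This holds for $j=n-1$. If $j\le n-2$ and $c_j\le0$, then $c_{j+1}<0$, so $b_{j+1}\ge0$. Then~\eqref{eq:rec} gives $-c_{j+1}b_j\ge-c_jb_{j+1}\ge0$, and hence $b_j\ge0$. For these indices we also have $a_j=b_j-c_j\ge0$. Every index falls under one of the two cases.
\end{proof}

Let $I\sub\{1,3,\ldots,n-2\}$ and $z=v_0+2\sum_{i\in I}e_i$. It remains to show that $z\in P$. The sides of $P$ start at the points $\pm v_j$ and have directions $\pm e_j$, so we must check that
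\[\det(e_j,z-v_j)\ge0\qquad\text{and}\qquad\det(-e_j,z+v_j)\ge0\]
for $0\le j\le n-1$. In the following sums, $i$ ranges over $\{0,\ldots,n-1\}$. Since $v_j-v_0=\sum_{i<j}e_i$ and all elements of $I$ are odd,~\eqref{eq:turn} gives
\begin{align*}
\det(e_j,z-v_j)&=\sum_{i<j}\det(e_i,e_j)-2\sum_{i\in I}\det(e_i,e_j)\\
&\ge\sum_{i<j}(-1)^i\det(e_i,e_j)=a_j.
\end{align*}
In the same way, since $v_0+v_j=v_j-v_n=-\sum_{i\ge j}e_i$,
\begin{align*}
\det(-e_j,z+v_j)&=\sum_{i>j}\det(e_j,e_i)-2\sum_{i\in I}\det(e_j,e_i)\\
&\ge\sum_{i>j}(-1)^i\det(e_j,e_i)=b_j.
\end{align*}
Claim~\ref{cl:ab} completes the proof.
\end{proof}

The lower bound follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:norms}(a)]
Reordering and negating vectors does not affect the distribution of $\sigma_V$, so we may take $V=(v_0,\ldots,v_{2k})$ as in Proposition~\ref{prop:root}. Let $d_j=v_{2j}-v_{2j-1}$. With probability $2^{-k}$, we have $\eps_{2j-1}=-\eps_{2j}$ for all $j\in[k]$. Conditional on this event, $\sigma_V$ is a uniformly random signed sum of $v_0,d_1,\ldots,d_k$. By Proposition~\ref{prop:quarter},
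\[\Pr[\sigma_V\in B]\ge2^{-k-2}=2^{-(n+3)/2}.\qedhere\]
\end{proof}

For equality, every signing that gives equal signs to some pair must miss $B$. The next lemma arranges this. For the Euclidean norm it is essentially Sorkin's construction~\cite[Theorem~1.4]{HS}, and the idea of using points that converge rapidly to $v$ is his.

\begin{lemma}\label{lem:lacunary}
If $B$ is not a polygon, then there are extreme points $v,u_1,u_2,\ldots$ of $B$ such that
\[\Big\|mv+2\sum_{j=1}^k\alpha_ju_j\Big\|>1\]
for every $k\ge1$, every odd integer $m$ and every nonzero $\alpha\in\{-1,0,1\}^k$.
\end{lemma}
\begin{proof}
The extreme points of a planar convex body form a closed set, and for $B$ this set is infinite. Let $v$ be one of its accumulation points. Suppose that $u_1,\ldots,u_{k-1}$ have been chosen. We claim that any extreme point $u_k\ne v$ close enough to $v$ will do.

Consider first those $\alpha$ with $(\alpha_1,\ldots,\alpha_{k-1})\ne0$. The norms already treated exceed $1$ and tend to infinity with $|m|$, so they are all at least $1+\eta$ for some $\eta>0$. Therefore
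\[\Big\|mv+2\sum_{j\le k}\alpha_ju_j\Big\|\ge\Big\|(m+2\alpha_k)v+2\sum_{j<k}\alpha_ju_j\Big\|-2\|u_k-v\|>1\]
provided that $\|u_k-v\|<\eta/2$.

By symmetry, it remains to consider $mv+2u_k$. If $m\notin\{-1,-3\}$ and $\|u_k-v\|<1$, then its norm is at least $|m+2|-2\|u_k-v\|>1$. For the other two values of $m$, write
\[u_k=\tfrac12v+\tfrac12(2u_k-v)\qquad\text{and}\qquad v=\tfrac23u_k+\tfrac13(3v-2u_k).\]
As $u_k$ and $v$ are distinct extreme points, neither $2u_k-v$ nor $3v-2u_k$ lies in $B$.
\end{proof}

Taking $v$ and two copies of each of $u_1,\ldots,u_k$ gives probability $2^{-k}$. We gain the remaining factor of four by slightly separating the vectors in two of the pairs.

\begin{proof}[Proof of Theorem~\ref{thm:norms}(b)]
Let $n=2k+1$ with $k\ge2$, and take $v,u_1,\ldots,u_k$ from Lemma~\ref{lem:lacunary}. We only need the finitely many strict inequalities
\begin{equation}\label{eq:lac}
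\Big\|v+2\sum_{j=1}^k\alpha_ju_j\Big\|>1\qquad\text{for all nonzero }\alpha\in\{-1,0,1\}^k.
\end{equation}
A point of $B$ is \emph{exposed} if it is the unique maximiser on $B$ of some linear functional. By Straszewicz's theorem~\cite{Str}, every extreme point is a limit of exposed points. After moving $v$ slightly, we may thus assume that $v$ is exposed and that~\eqref{eq:lac} still holds. (For the disc, every boundary point is already exposed.)

Choose linear coordinates in which $v=(1,0)$ and every other point of $B$ has first coordinate less than $1$. The upper boundary of $B$ is the graph of a concave function $h$ on $[-1,1]$. By~\eqref{eq:lac}, no two of $v,u_1,u_2$ are equal or opposite. Negating or permuting the $u_j$ preserves~\eqref{eq:lac}, so we may assume that
\[u_1=(x_1,h(x_1)),\qquad u_2=(x_2,h(x_2)),\qquad-1<x_1<x_2<1.\]
For small $t>0$ and $i\in\{1,2\}$, let $u_i'=(x_i+t,h(x_i+t))$ and $w_i=u_i'-u_i$. Then $w_1-w_2=(0,s)$, where
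\[s=\big(h(x_1+t)-h(x_1)\big)-\big(h(x_2+t)-h(x_2)\big).\]
If $s$ were zero, concavity would force $h$ to be affine on $[x_1,x_2+t]$, contrary to $u_2$ being extreme. So $s\ne0$.

Now let
\[V=(v,\ u_1,u_1',\ u_2,u_2',\ u_3,u_3,\ \ldots,\ u_k,u_k).\]
If $t$ is small enough, then~\eqref{eq:lac} shows that every signing that gives equal signs to one of the $k$ pairs has its sum outside $B$. The other signings have sums $\pm(v\pm w_1\pm w_2)$, with each of the eight sign patterns arising $2^{k-2}$ times. The point $v+w_1+w_2$ has first coordinate $1+2t$, and $v\pm(w_1-w_2)=(1,\pm s)$, so these three points and their negatives are outside $B$. At most $2\cdot2^{k-2}$ signings remain, whence $\Pr[\sigma_V\in B]\le2^{k-1-n}=2^{-(n+3)/2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Polygons behave differently, because a signed sum of an odd number of vectors on one side has a good chance of being a unit vector again. We show this with Katona's circle method~\cite{Kat}.

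\begin{lemma}\label{lem:segment}
If $m$ is odd and $W$ is a sequence of $m$ vectors lying on a closed line segment $S$, then $\Pr[\sigma_W\in S\cup(-S)]\ge m^{-3/2}$.
\end{lemma}
\begin{proof}
Let $m=2\ell+1$ and $S=\{x+ty:|t|\le1\}$. Fix a cyclic ordering of the vectors and write them as $x+t_iy$, where $i\in\ZZ/m\ZZ$ and $|t_i|\le1$. The signing that is positive exactly on $\{i,\ldots,i+\ell\}$ has sum $x+s_iy$, where $s_i$ is the corresponding signed sum of the numbers $t_j$. The intervals $\{i,\ldots,i+\ell\}$ and $\{i+\ell,\ldots,i+2\ell\}$ cover the cycle and meet only in $i+\ell$, so $|s_i+s_{i+\ell}|=2|t_{i+\ell}|\le2$. If $|s_i|>1$ for all $i$, then the signs of $s_0,s_\ell,s_{2\ell},\ldots,s_{m\ell}=s_0$ alternate, which is impossible for odd $m$. So one of these $m$ signings has its sum in $S$.

Averaging over cyclic orderings, at least a $1/m$ fraction of the signings with $\ell+1$ positive signs have their sum in $S$. Their negatives have their sum in $-S$. The lemma follows, since $2^{1-m}\binom m{\ell+1}\ge(\ell+1)^{-1/2}\ge m^{-1/2}$.
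\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}(c)]
After negating some vectors, we can partition $V$ into at most $q$ nonempty classes, each lying on one side of $B$. Split a singleton off each class of even size. This gives classes $W_1,\ldots,W_p$ of odd size, at most $q$ of which are not singletons. Since $n$ is odd, $p$ is odd and $p\le2q-1$. By Lemma~\ref{lem:segment}, the sums $\sigma_{W_1},\ldots,\sigma_{W_p}$ are all unit vectors with probability at least $n^{-3q/2}$. These sums are independent and symmetric, so multiplying them by fresh random signs does not change the distribution of $\sigma_V$. Applying part~(a) to the fresh signs gives
\[\Pr[\sigma_V\in B]\ge2^{-(p+3)/2}n^{-3q/2}\ge2^{-q-1}n^{-3q/2}.\qedhere\]
\end{proof}

We close this section by noting that the known Euclidean bounds at larger radii also follow from Propositions~\ref{prop:quarter} and~\ref{prop:root}, by means of the decomposition used in~\cite[Lemma~2.2]{HJNS}. With $V$ listed as in Proposition~\ref{prop:root}, let
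\[Y=\sum_{j=1}^k(\eps_{2j-1}+\eps_{2j})\frac{v_{2j-1}+v_{2j}}2.\]
Conditional on the numbers $\eps_{2j-1}+\eps_{2j}$, the vector $\sigma_V-Y$ is a random signed sum of $v_0$ and a sequence that $v_0$ absorbs. Hence
\[\Pr[\|\sigma_V\|_2\le1+\delta]\ge\tfrac14\Pr[\|Y\|_2\le\delta]\qquad\text{for all }\delta\ge0.\]
At $\delta=0$ this gives the bound in Theorem~\ref{thm:main}. For $\delta>0$ the right-hand side is $\Omega_\delta(1/n)$ by~\cite[Lemma~2.3]{HJNS}, and we recover the bound of~\cite{HPS}. For an even number of vectors, set one vector $u$ aside and call the rest $V$. Any three vectors in the unit disc have a signed sum of length at most $\sqrt2$, because two of them have a sum or difference in the disc. Applying this to $Y$, $\sigma_V-Y$ and $u$ shows that the full sum has length at most $\sqrt2$ with probability at least $\frac1{16}\Pr[\|Y\|_2\le1]=\Omega(1/n)$. This is the planar theorem of~\cite{Beck,HJNS}.

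\section{Conclusion}\label{sec:conc}
Theorem~\ref{thm:main} determines the minimum in Erd\H{o}s' question for the unit disc. Our argument relies on the cyclic order of the vectors, and it gives no lower bound in higher dimensions. There, Zhao and Li~\cite{ZL} recently proved that $n$ Euclidean unit vectors in $\RR^d$ with $n\not\equiv d\pmod2$ always have a signed sum of length at most $\sqrt{d-1}$, and they asked whether the probability of this event can decay at a faster exponential rate than $2^{-n/2}$. Adding $d-2$ orthonormal vectors perpendicular to our planar examples gives probability exactly $2^{-(n-d+5)/2}$ for $n\ge d+3$, which suggests a more precise question.

\begin{quest}
Let $d\ge3$, and let $n\not\equiv d\pmod2$ be large in terms of $d$. Does every sequence $V$ of $n$ Euclidean unit vectors in $\RR^d$ satisfy
\[\Pr\left[\|\sigma_V\|_2\le\sqrt{d-1}\right]\ge2^{-(n-d+5)/2}\,?\]
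\end{quest}

In the plane, Theorem~\ref{thm:norms} shows that the minimum probability for odd $n$ has a polynomial lower bound exactly when the unit ball is a polygon. We have not tried to optimise the exponent in part~(c), and we do not know whether the bound that Erd\H{o}s proposed holds for these norms.

\begin{quest}
If $B$ is a polygon and $n$ is odd, does every sequence $V$ of $n$ unit vectors satisfy $\Pr[\sigma_V\in B]=\Omega_B(1/n)$?
\end{quest}

\end{document}
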